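# The Tambara affine line from its top ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Mehrle, Quigley, Spitz and Van Niel computed the Tambara affine line over the cyclic group $C_p$. We give a short, elementary proof of their theorem, including all identifications, all inclusions, the topology and the structure maps. The key fact is that the primes of a Tambara functor $T$ are in bijection with the primes of the single commutative ring $T(G/G)$. For $G=C_p$ this takes about a page to prove from the axioms. The affine line can then be read off from two ordinary Zariski spectra.

## 1. Introduction

**Previous work.** Nakaoka [Nak] defined the prime spectrum of a Tambara functor. The *Tambara affine line* consists of the spectra of the free Tambara functors on one generator [BH], together with the natural maps between them. The main theorem of Chan, Mehrle, Quigley, Spitz and Van Niel [CMQSV, Theorem C, made explicit in §§9.2–9.3] computes it for $G=C_p$.

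Their proof has the following steps.

1. Tambara primes are levelwise radical (§4).
2. Integral extensions of Tambara functors satisfy going up and lying over (§5).
3. The primes of fixed-point Tambara functors are classified (§6).
4. An auxiliary "ghost" Tambara functor is constructed, and its primes are classified using Nakaoka's elementwise criterion (§7).
5. Eight propositions on inclusions determine which primes of the ghost become identified (§9.2).
6. A Hilbert basis theorem, proved by nested inductions, reduces the topology to the inclusions (§3).

We know of no other proof. Later work develops several of these ingredients. Sun [Sun] extends the Hilbert basis theorem. Chan–Spitz [CS] and Heard [He] study radicals and prove that Nakaoka spectra are spectral. Wisdom [Wi] stratifies them by subgroups, and records Hill's question of how to recover $\operatorname{Spec}T$ from the Zariski spectra of the levels of $T$. For the Burnside Tambara functor, a continuous bijection $\operatorname{Spec}T(G/G)\to\operatorname{Spec}T$ is known from the explicit computation in [C+].

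**What is new.** We prove directly that this bijection exists for every $C_p$-Tambara functor, and we identify the topology (Theorem 3). The theorem of [CMQSV] follows (Theorem 1) without any of the six steps above. We also determine all inclusions within the second family of primes, for which [CMQSV, §9.2] gives one necessary condition and a different sufficient one.

The whole proof is in Sections 3 and 4. Beyond the definitions in Section 2, it uses only elementary commutative algebra.

Section 5 is a complement and is not needed for the affine line. It extends the bijection to every finite group, which also gives short proofs of steps 1–3 in their original generality.

**Borrowed ideas.** The two families of primes in Theorem 1 are those of [CMQSV], which builds on work of Dress, Thévenaz and Calle–Ginnett. Taking the largest invariant ideal inside a prime is a classical device for rings with a group action. So is the polynomial $\prod_g(z-gb)$, which [CMQSV] also uses. Annihilators in Tambara functors are used in [CS]. The filtration in Section 5 adapts Thévenaz's nilpotence argument for Green functors [Th].

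## 2. Definitions and statement

Until Section 5, let $G=C_p=\langle\gamma\rangle$ with $p$ prime.

A Tambara functor $T$ has a *top ring* $A=T(G/G)$ and a *bottom ring* $B=T(G/e)$, on which $G$ acts. It has three structure maps:

- a ring homomorphism $r\colon A\to B^G$;
- an additive $G$-invariant map $t\colon B\to A$;
- a multiplicative $G$-invariant map $N\colon B\to A$, with $N(0)=0$ and $N(1)=1$.

They satisfy the standard identities [Tam, HM]
$$
rt(b)=\sum_{g} gb,\qquad rN(b)=\prod_g gb,\qquad a\,t(b)=t(r(a)b),
$$
$$
N(b+b')-N(b)-N(b')\in t(B).
$$
Put
$$
\kappa=\ker r,\qquad \tau=t(B),\qquad \Phi=A/\tau,\qquad \theta=Nr\colon A\to A,
$$
and let $\pi\colon A\to\Phi$ be the projection. The identities show that $\nu=\pi N\colon B\to\Phi$ is a $G$-invariant ring homomorphism, and that
$$
\kappa\tau=0,\qquad \theta(a)\equiv a^p \pmod\kappa. \tag{1}
$$

An *ideal* $I=(I_A,I_B)$ of $T$ is a pair of ring ideals closed under $r,t,N$ and the action of $G$. Levelwise sums and intersections of ideals are ideals [Nak, §3]. The product $IJ$ is the ideal generated by $I_AJ_A$ and $I_BJ_B$.

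A proper ideal $P$ is *prime* if $IJ\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$. The closed subsets of $\operatorname{Spec}T$ are the sets $V(I)=\{P:P\supseteq I\}$.

**Two families of ideals.** For $\mathfrak a\in\operatorname{Spec}B^G$, let $\tilde{\mathfrak a}$ be the intersection of the primes of $B$ lying over $\mathfrak a$. Such primes exist because $B$ is integral over $B^G$. Thus $\tilde{\mathfrak a}$ is a $G$-stable radical ideal with $\tilde{\mathfrak a}\cap B^G=\mathfrak a$.

For $\mathfrak a\in\operatorname{Spec}B^G$ and $\mathfrak b\in\operatorname{Spec}\Phi$, define
$$
\alpha(\mathfrak a)=\big(r^{-1}\mathfrak a,\ \tilde{\mathfrak a}\big),\qquad
\beta(\mathfrak b)=\big(\pi^{-1}\mathfrak b\cap r^{-1}\nu^{-1}\mathfrak b,\ \nu^{-1}\mathfrak b\big).
$$
The formulas for $rt$ and $rN$ show that these are ideals of $T$. In [CMQSV] they are written $\chi^*(\tilde{\mathfrak a};\Phi)$ and $\chi^*(\nu^{-1}\mathfrak b;\mathfrak b)$. We also put $\nu^*\mathfrak b=\nu^{-1}\mathfrak b\cap B^G$.

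**The affine line.** Let $F_G$ and $F_e$ be the free Tambara functors on generators $x\in F_G(G/G)$ and $x_0\in F_e(G/e)$. Write $x_i=\gamma^ix_0$, and write $x$ also for $r(x)$ and $\pi(x)$. As we check in Section 4, the associated rings are as follows.

| $T$ | $B$ | $B^G$ | $\Phi$ | $\nu$ |
|---|---|---|---|---|
| $F_G$ | $\mathbb Z[x]$ | $\mathbb Z[x]$ | $\mathbb Z[x,n]$ | $x\mapsto n$ |
| $F_e$ | $\mathbb Z[x_0,\dots,x_{p-1}]$ | cyclic polynomials | $\mathbb Z[n]$ | $x_i\mapsto n$ |

**Theorem 1 (the Tambara affine line).** *Let $T$ be $F_G$ or $F_e$.*

**(a) Points.** *The maps $\alpha$ and $\beta$ are injections into $\operatorname{Spec}T$, and together they give a surjection*
$$\operatorname{Spec}B^G\amalg\operatorname{Spec}\Phi\longrightarrow\operatorname{Spec}T.$$
*We have $\alpha(\mathfrak a)=\beta(\mathfrak b)$ exactly in the following cases, where $f$ is either $0$ or a monic integer polynomial irreducible modulo $p$:*
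$$
\begin{aligned}
T=F_G:&\quad \mathfrak a=(p,f(x)), &&\mathfrak b=(p,\,n-x^p,\,f(x));\\
T=F_e:&\quad \tilde{\mathfrak a}=(p,\,f(x_0),\,x_0-x_1,\dots,x_{p-2}-x_{p-1}), &&\mathfrak b=(p,f(n)).
\end{aligned}
$$

**(b) Inclusions.** *The primes containing $\alpha(\mathfrak a)$ are the $\alpha(\mathfrak a')$ with $\mathfrak a'\supseteq\mathfrak a$. The primes containing $\beta(\mathfrak b)$ are the $\beta(\mathfrak b')$ with $\mathfrak b'\supseteq\mathfrak b$ and the $\alpha(\mathfrak a')$ with $\mathfrak a'\supseteq\nu^*\mathfrak b$.*

**(c) Topology.** *A set $W\subseteq\operatorname{Spec}T$ is closed if and only if $\alpha^{-1}W$ and $\beta^{-1}W$ are Zariski closed and $\nu^*(\beta^{-1}W)\subseteq\alpha^{-1}W$. The space is Noetherian, and every closed set is the closure of a finite set.*

**(d) Structure maps.** *Each co-Tambara structure map $\phi$ acts on spectra by*
$$\alpha(\mathfrak a)\mapsto\alpha(\phi^{-1}\mathfrak a),\qquad \beta(\mathfrak b)\mapsto\beta(\phi^{-1}\mathfrak b),$$
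*where the preimages are taken along the following ring maps.*

| $\phi$ | definition | on $B$ | on $\Phi$ |
|---|---|---|---|
| $\mathrm{cores}\colon F_e\to F_G$ | $x_0\mapsto r(x)$ | $x_i\mapsto x$ | $n\mapsto n$ |
| $\mathrm{cotr}\colon F_G\to F_e$ | $x\mapsto t(x_0)$ | $x\mapsto\sum_i x_i$ | $x\mapsto0,\ n\mapsto pn$ |
| $\mathrm{conm}\colon F_G\to F_e$ | $x\mapsto N(x_0)$ | $x\mapsto\prod_i x_i$ | $x\mapsto n,\ n\mapsto n^p$ |
| $\mathrm{coc}_\gamma\colon F_e\to F_e$ | $x_0\mapsto x_1$ | $x_i\mapsto x_{i+1}$ | $n\mapsto n$ |

*In particular, $\mathrm{coc}_\gamma$ induces the identity.*

## 3. The primes of a $C_p$-Tambara functor

In this section $T$ is any $C_p$-Tambara functor.

**Lemma 2.**

(i) *The ideal of $T$ generated by $a\in A$ is $\langle a\rangle=(Aa+A\theta(a),\ B\,r(a))$.*

(ii) *If $I$ is an ideal and $b\in I_B$, then $b^p\in B\,r(I_A)$.*

*Proof.* (i) Every ideal containing $a$ contains this pair. The pair is itself an ideal, because $r(a)$ is fixed by $G$ and
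$$r\theta(a)=r(a)^p,\qquad t(b\,r(a))=t(b)a,\qquad N(b\,r(a))=N(b)\theta(a).$$

(ii) For $0<i<p$, the group $G$ acts freely on its $i$-element subsets. So the $i$-th elementary symmetric function of $(gb)_{g\in G}$ equals $\sum_g gc=rt(c)$ for some $c\in I_B$. The $p$-th equals $rN(b)$. All of them therefore lie in $r(I_A)$. Now expand $\prod_g(b-gb)=0$. ∎

For a prime $\mathfrak q$ of $A$, put $\sigma\mathfrak q=\theta^{-1}(\mathfrak q)$. By (1), $\mathfrak q$ contains $\kappa$ or $\tau$, and
$$
\sigma\mathfrak q=\mathfrak q\quad\text{if }\mathfrak q\supseteq\kappa,\qquad\qquad
\sigma\mathfrak q=r^{-1}\nu^{-1}\mathfrak b\quad\text{if }\mathfrak q=\pi^{-1}\mathfrak b. \tag{2}
$$
In either case $\sigma\mathfrak q$ is a prime containing $\kappa$.

Let $\hat{\mathfrak q}$ be the sum of all ideals of $T$ whose top level lies in $\mathfrak q$. Then, for every ideal $I$,
$$
I\subseteq\hat{\mathfrak q}\iff I_A\subseteq\mathfrak q. \tag{3}
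$$
Taking $I=\langle a\rangle$ and using Lemma 2(i), we get
$$
\hat{\mathfrak q}_A=\mathfrak q\cap\sigma\mathfrak q. \tag{4}
$$

**Theorem 3.** *The map $\mathfrak q\mapsto\hat{\mathfrak q}$ is a bijection $\operatorname{Spec}A\to\operatorname{Spec}T$. It satisfies*
$$
\hat{\mathfrak q}\subseteq\hat{\mathfrak q}'\iff \mathfrak q\subseteq\mathfrak q'\ \text{ or }\ \sigma\mathfrak q\subseteq\mathfrak q'. \tag{5}
$$
*The closed subsets of $\operatorname{Spec}T$ correspond to the Zariski closed sets $Z$ with $\sigma Z\subseteq Z$.*

*Proof.* If $IJ\subseteq\hat{\mathfrak q}$, then $I_AJ_A\subseteq\mathfrak q$, so $I$ or $J$ lies in $\hat{\mathfrak q}$ by (3). Hence the proper ideal $\hat{\mathfrak q}$ is prime. Formula (5) is immediate from (3) and (4).

*Injectivity.* Suppose $\hat{\mathfrak q}=\hat{\mathfrak q}'$. By (4), $\mathfrak q$ contains $\kappa$ exactly when $\hat{\mathfrak q}_A$ does. So both or neither of $\mathfrak q,\mathfrak q'$ contain $\kappa$. If both do, then $\mathfrak q=\hat{\mathfrak q}_A=\mathfrak q'$. If neither does, then $\sigma\mathfrak q\not\subseteq\mathfrak q'$. So (5) gives $\mathfrak q\subseteq\mathfrak q'$, and equality follows by symmetry.

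*Surjectivity.* Let $P$ be a prime of $T$.

**Case 1: there is some $k\in\kappa\setminus P_A$.** Put
$$\mathfrak q=\{a\in A: ak\in P_A\}.$$
This is a proper ideal containing $P_A$. By Lemma 2(i), $\langle ak\rangle=(Aak,0)$ for all $a\in A$. If $aa'\in\mathfrak q$, then $\langle ak\rangle\langle a'k\rangle\subseteq P$, so $a\in\mathfrak q$ or $a'\in\mathfrak q$. Thus $\mathfrak q$ is prime, and $P\subseteq\hat{\mathfrak q}$ by (3). Conversely, $\hat{\mathfrak q}\langle k\rangle\subseteq P$ and $\langle k\rangle\not\subseteq P$, so $\hat{\mathfrak q}\subseteq P$.

**Case 2: $\kappa\subseteq P_A$.** Put $\mathfrak q=P_A$, a proper ideal. If $aa'\in\mathfrak q$, then $\langle a\rangle\langle a'\rangle\subseteq P$ by Lemma 2(i) and (1). Thus $\mathfrak q$ is prime. Moreover $P\subseteq\hat{\mathfrak q}$, and both have top level $\mathfrak q$.

Let $b\in\hat{\mathfrak q}_B$, and let $\mathfrak c\subseteq B$ be the ideal generated by the finitely many elements $gb$. Lemma 2(ii) gives $(gb)^p\in B\,r(\mathfrak q)\subseteq P_B$. So $\mathfrak c^j\subseteq P_B$ for large $j$.

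For $j\ge1$, put $I_j=(\mathfrak q,\,P_B+\mathfrak c^j)$. This $G$-stable pair is an ideal: it is closed under $r$ because it contains $P$, and under $t$ and $N$ because it lies in $\hat{\mathfrak q}$. We have $I_jI_j\subseteq I_{2j}$, and $I_j=P$ for large $j$. Since $P$ is prime, it follows that $I_1=P$. Hence $b\in P_B$, and $P=\hat{\mathfrak q}$.

*Topology.* By (3), $V(I)$ corresponds to $V(I_A)$. This set is $\sigma$-stable because $\theta(I_A)\subseteq I_A$. Conversely, let $Z$ be closed and $\sigma$-stable, and put $I=\bigcap_{\mathfrak q\in Z}\hat{\mathfrak q}$. By (4), $I_A=\bigcap_{\mathfrak q\in Z}\mathfrak q$, so $V(I_A)=Z$. ∎

**Lemma 4.** *We have $\alpha(\mathfrak a)=\widehat{r^{-1}\mathfrak a}$ and $\beta(\mathfrak b)=\widehat{\pi^{-1}\mathfrak b}$. For every morphism $\phi$ of Tambara functors,*
$$\phi^{-1}\alpha(\mathfrak a)=\alpha(\phi^{-1}\mathfrak a),\qquad \phi^{-1}\beta(\mathfrak b)=\beta(\phi^{-1}\mathfrak b).$$

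*Proof.* Suppose an ideal $J$ has $J_A=\hat{\mathfrak q}_A$ and $J_B$ radical. Then $J\subseteq\hat{\mathfrak q}$ by (3), and $\hat{\mathfrak q}\subseteq J$ by Lemma 2(ii).

The four ideals $\alpha(\mathfrak a)$, $\beta(\mathfrak b)$, $\phi^{-1}\alpha(\mathfrak a)$ and $\phi^{-1}\beta(\mathfrak b)$ have radical bottom levels. By (2) and (4), the preceding paragraph applies to them with $\mathfrak q$ equal to $r^{-1}\mathfrak a$, $\pi^{-1}\mathfrak b$, $r^{-1}\phi^{-1}\mathfrak a$ and $\pi^{-1}\phi^{-1}\mathfrak b$ respectively. ∎

*Remark on labels.* In [CMQSV, §9.2] the first family is labelled by the $G$-prime ideals of $B$, meaning the ideals that are prime among $G$-stable ideals. These are exactly our $\tilde{\mathfrak a}$. Indeed, a $G$-stable ideal $\mathfrak d$ is $G$-prime if and only if $(r^{-1}\mathfrak d,\mathfrak d)$ is prime in $T$. By Case 2 and Lemma 4, such a prime equals $\alpha(\mathfrak d\cap B^G)$.

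## 4. Proof of Theorem 1

**The rings.** By construction [BH, Proposition 2.7], $F_H(Y)$ is the group completion of the semiring of bispans
$$G/H\leftarrow U\to V\to Y.$$
It has a $\mathbb Z$-basis consisting of the isomorphism classes in which $V$ is an orbit. Basis elements with $V=Y$ multiply by disjoint union of the sets $U$.

For $Y=G/e$, every basis element has $V\cong Y$. So $B$ is the polynomial ring on the orbits of the free $G$-set $G/H\times G/e$. These variables are $r(x)$ when $H=G$, and $x_0,\dots,x_{p-1}$ when $H=e$.

For $Y=G/G$, the basis elements with $V=G/e$ span $\tau$. So $\Phi$ is the polynomial ring on the isomorphism classes of orbits over $G/H$. When $H=G$ there are two, giving $x$ and $n=\nu(x)$. When $H=e$ there is one, giving $n=\nu(x_0)$. This verifies the table in Section 2.

**The Zariski spectrum of $A$.** Put $u=x\in B$ for $F_G$, and $u=x_0\cdots x_{p-1}=rN(x_0)$ for $F_e$. In both cases $u\in r(A)$.

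The group $G$ permutes the monomials of $B$. The fixed monomials are the powers of $u$, and the others lie in free orbits. So $B^G$ has a basis consisting of the $u^j$ and the sums over free orbits. The ideal $rt(B)$ is spanned by the $pu^j$ and the same orbit sums. Hence $r$ maps onto $B^G$, and
$$
A/\kappa=B^G,\qquad A/\tau=\Phi,\qquad A/(\kappa+\tau)=B^G/rt(B)=\mathbb F_p[u].
$$
Since $\kappa\tau=0$, we conclude that
$$
\operatorname{Spec}A=\operatorname{Spec}B^G\ \cup_{\operatorname{Spec}\mathbb F_p[u]}\ \operatorname{Spec}\Phi. \tag{6}
$$
That is, $\operatorname{Spec}A$ is a union of two closed subspaces meeting in $\operatorname{Spec}\mathbb F_p[u]$.

**(a)** By Lemma 4, the bijection of Theorem 3 restricts to $\alpha$ and $\beta$ on the two pieces of (6). So $\alpha$ and $\beta$ are injective and jointly surjective. Their coincidences correspond exactly to the primes $(f(u))$ of $\mathbb F_p[u]$, with $f$ as in the statement.

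For $F_G$, the map $B^G\to\mathbb F_p[u]$ sends $x\mapsto u$. The map $\Phi\to\mathbb F_p[u]$ sends $x\mapsto u$ and $n\mapsto u^p$. The preimages of $(f(u))$ are the stated $\mathfrak a$ and $\mathfrak b$.

For $F_e$, the map $\Phi\to\mathbb F_p[u]$ sends $n\mapsto u$, so $\mathfrak b=(p,f(n))$. Comparing bottom levels in $\alpha(\mathfrak a)=\beta(\mathfrak b)$ gives $\tilde{\mathfrak a}=\nu^{-1}\mathfrak b$, which is the stated ideal.

**(b), (c)** By (2), $\sigma$ is the identity on the first piece of (6) and is $\nu^*$ on the second. So (b) is formula (5), and the description of closed sets is the last assertion of Theorem 3.

The space $\operatorname{Spec}A$ is Noetherian, being a continuous image of $\operatorname{Spec}B\amalg\operatorname{Spec}\Phi$. So each Zariski closed set is the Zariski closure of a finite set. Both properties pass to the coarser topology of $\operatorname{Spec}T$.

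**(d)** The action on spectra is given by Lemma 4. The column "on $B$" follows from the formulas for $rt$ and $rN$. The column "on $\Phi$" follows from $\pi t=0$ and $\pi N=\nu$, together with
$$\nu\Big(\sum_i x_i\Big)=pn,\qquad \nu\Big(\prod_i x_i\Big)=n^p.$$
Finally, $\mathrm{coc}_\gamma$ is the identity on both $B^G$ and $\Phi$. ∎

*Remark (the representation ring).* Theorem D of [CMQSV], on which their Theorem C does not depend, asserts that linearization induces a homeomorphism from $\operatorname{Spec}\mathrm{RU}$ to the spectrum of the Burnside functor. As stated, this fails for odd $p$.

To see this, choose a prime $\ell\equiv1\pmod p$. Consider the $p-1$ maps $\mathrm{RU}(G/G)=\mathbb Z[C_p]\to\mathbb F_\ell$ sending the generator to a primitive $p$-th root of unity. Their kernels are distinct, so by Theorem 3 they give distinct primes of $\mathrm{RU}$. All these maps kill the regular representation, which generates $\tau$, and so they agree on the Burnside ring. By Lemma 4, the $p-1$ primes have the same image.

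## 5. Complement: arbitrary finite groups

Now let $G$ be any finite group and $T$ a $G$-Tambara functor. Write $T(H)=T(G/H)$ and $A=T(G)$. We use the bispan definition of Tambara functors and its standard consequences [Tam, HM]: the double coset formulas, Frobenius reciprocity, and additivity of norms modulo transfers from proper subgroups.

Define $\hat{\mathfrak q}$ as before. Then (3) still holds, so $\hat{\mathfrak q}$ is prime and $V(I)$ pulls back to $V(I(G))$.

**Theorem 5.** *The map $\mathfrak q\mapsto\hat{\mathfrak q}$ is a continuous bijection $\operatorname{Spec}T(G/G)\to\operatorname{Spec}T$, natural in $T$. Every prime of $T$ is levelwise radical.*

*Proof.* Let $\Phi^H$ be $T(H)$ modulo transfers from proper subgroups, and let $\rho_H\colon A\to\Phi^H$ be induced by restriction. Each diagram $G/K\leftarrow G/L\to G/H$ gives a ring homomorphism $T(K)\to\Phi^H$, by restricting and then taking the norm. Call these finitely many maps *translates*.

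For an ideal $\mathfrak b\subseteq\Phi^H$, let $[\mathfrak b]$ consist, at each level, of the elements all of whose translates in $\Phi^H$ lie in $\mathfrak b$.

**Step 1: $[\mathfrak b]$ is an ideal of $T$.** Let $\omega$ be a restriction, transfer, norm or conjugation between orbits, and let $\lambda$ be a translate. The composite $\lambda\omega$ is induced by a bispan $G/K\leftarrow U\to V\to G/H$.

An orbit of $V$ that does not map bijectively to $G/H$ contributes zero in $\Phi^H$. Every other orbit contributes a product of translates, one for each orbit of $U$ above it. So $\lambda\omega$ is a polynomial in translates, with constant term $\lambda\omega(0)=0$. Hence $\omega$ preserves $[\mathfrak b]$.

It is now immediate that $[\mathfrak b][\mathfrak b']\subseteq[\mathfrak b\mathfrak b']$, and that an ideal $I$ lies in $[\mathfrak b]$ exactly when $I(H)$ maps into $\mathfrak b$.

**Step 2: $\rho_H$ is integral, and $[\mathfrak b]=\widehat{\rho_H^{-1}\mathfrak b}$ for $\mathfrak b$ prime.** Let $X=G/H$ and $m=|X|$. For $y\in T(H)$ and $1\le i\le m$, let $e_i(y)\in A$ be the image of $y$ under the bispan
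$$
X\leftarrow\{(s,S): s\in S\in\tbinom Xi\}\to\tbinom Xi\to G/G.
$$
The middle map is surjective. So if $I$ is an ideal and $y\in I(H)$, then $e_i(y)\in I(G)$.

Compute $\rho_H(e_i(y))$ as in Step 1. Only the $H$-stable subsets $S$ contribute. Each contributes $\prod_{O\subseteq S}y_O$, where $O$ runs over $H$-orbits and $y_O$ is the translate of $y$ along $X\leftarrow G\times_HO\to G/H$. Therefore, in $\Phi^H[z]$,
$$
z^m+\sum_{i=1}^m\rho_H(e_i(y))\,z^{m-i}=\prod_{O\in H\backslash X}\big(z^{|O|}+y_O\big).
$$
The orbit $O=\{eH\}$ gives the factor $z+\bar y$, where $\bar y$ is the class of $y$. So $-\bar y$ is a root, and $\rho_H$ is integral.

If $\rho_H(I(G))\subseteq\mathfrak b$ and $y\in I(H)$, the same equation gives $\bar y^m\in\mathfrak b$, so $\bar y\in\mathfrak b$. This proves $\widehat{\rho_H^{-1}\mathfrak b}\subseteq[\mathfrak b]$. The reverse inclusion follows from (3), because $\rho_H$ is a translate.

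**Step 3: a filtration.** Let $Z_d(K)\subseteq T(K)$ consist of the elements restricting to zero on every subgroup of $K$ of order at most $d$. The double coset formulas show that $Z_d$ is an ideal. We have $Z_0=T$ and $Z_{|G|}=0$.

Suppose that $y\in T(K)$ restricts to zero in $\Phi^L$ for every $L\le K$ of order $d$. Then Frobenius reciprocity gives
$$
y\,Z_{d-1}(K)\subseteq Z_d(K). \tag{7}
$$

**Step 4: surjectivity.** Let $P$ be prime. Replacing $T$ by $T/P$, we may assume $P=0$.

Let $I=\bigcap_H[0_H]$, where $0_H$ is the zero ideal of $\Phi^H$. Take the least $d$ with $Z_d=0$. By (7), $IZ_{d-1}=0$, so $I=0$. Since $0$ is prime, $[0_H]=0$ for some $H$.

There are only finitely many translates, so Zorn's lemma gives an ideal $\mathfrak b\subseteq\Phi^H$ that is maximal subject to $[\mathfrak b]=0$. It is proper because $T\neq0$. If $\mathfrak b',\mathfrak b''\supsetneq\mathfrak b$, then $0\ne[\mathfrak b'][\mathfrak b'']\subseteq[\mathfrak b'\mathfrak b'']$, so $\mathfrak b'\mathfrak b''\not\subseteq\mathfrak b$. Thus $\mathfrak b$ is prime, and Step 2 gives $P=\widehat{\rho_H^{-1}\mathfrak b}$.

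**Step 5: injectivity.** Given $\mathfrak q$, take the least $d$ with $Z_d\subseteq\hat{\mathfrak q}$. By (3), $Z_{d-1}(G)\not\subseteq\mathfrak q$. So (7) gives $\bigcap_{|H|=d}\ker\rho_H\subseteq\mathfrak q$, and hence $\ker\rho_H\subseteq\mathfrak q$ for some $H$ of order $d$.

By Step 2 and lying over for rings, there is a prime $\mathfrak b$ with $\mathfrak q=\rho_H^{-1}\mathfrak b$, and then $\hat{\mathfrak q}=[\mathfrak b]$. Every translate $A\to\Phi^H$ other than $\rho_H$ factors through restriction to a subgroup of order less than $d$, so it kills $Z_{d-1}(G)$. Hence $\mathfrak qZ_{d-1}(G)\subseteq\hat{\mathfrak q}(G)$. Since $Z_{d-1}(G)\not\subseteq\mathfrak q$, we get
$$
\mathfrak q=\{a\in A: aZ_{d-1}(G)\subseteq\hat{\mathfrak q}(G)\}.
$$
The right side depends only on $\hat{\mathfrak q}$, which proves injectivity.

Finally, the description $\hat{\mathfrak q}=[\mathfrak b]$ shows that each level of $\hat{\mathfrak q}$ is an intersection of primes. Together with Step 2 it also gives naturality, since $\phi^{-1}[\mathfrak b]=[\phi^{-1}\mathfrak b]$ for every morphism $\phi$. ∎

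This recovers Theorems B and E of [CMQSV]. For the latter, hypotheses are needed only at the top level.

**Corollary 6.**

(i) *For a commutative $G$-ring $S$, the spectrum of the fixed-point Tambara functor $H\mapsto S^H$ is naturally homeomorphic to $\operatorname{Spec}S^G$.*

(ii) *If $\phi\colon T\to T'$ is integral at level $G/G$, it satisfies going up. If it is also injective at that level, then $\operatorname{Spec}T'\to\operatorname{Spec}T$ is surjective.*

*Proof.* (i) For an ideal $\mathfrak j\subseteq S^G$, the formula $I(H)=(\mathfrak jS)^H$ defines a Tambara ideal. Lying over for $S^G\subseteq S$ gives $V(I(G))=V(\mathfrak j)$. So the continuous bijection of Theorem 5 is closed.

(ii) Let $J$ be an ideal of $T'$, and let $\hat{\mathfrak q}\supseteq\phi^{-1}J$ be a prime of $T$. Lying over for rings gives a prime $\mathfrak q'\supseteq J(G)$ of $T'(G)$ above $\mathfrak q$. Then $\hat{\mathfrak q}'\supseteq J$ by (3), and $\phi^{-1}\hat{\mathfrak q}'=\hat{\mathfrak q}$ by naturality.

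Taking $J$ prime gives going up. If $\phi$ is injective at the top level, then every prime of $T$ contains $\ker\phi$ by (3), so taking $J=0$ gives surjectivity. ∎
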